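\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dec}[2]{\langle #1,\,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf Layered permutations do not maximize\\[2pt]
principal specializations of Grothendieck polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
At $\beta=1$, the principal specialization of the $\beta$-Grothendieck polynomial of $w$ counts all pipe dreams of $w$, reduced or not. Morales, Panova, Petrov and Yeliussizov showed that layered permutations maximize this number to leading order. We prove that they miss the maximum by an exponential factor, so the Grothendieck version of the Merzon--Smirnov conjecture fails for every large $n$. The largest value on layered permutations in $S_n$ is $2^{\binom n2-(1+\sqrt2)n+o(n)}$. The largest value on all of $S_n$ is $2^{\binom n2-c_nn}$, where $2/9-o(1)\le c_n\le 1+\sqrt2-2\cdot10^{-6}$ for large $n$. The proofs combine last passage percolation with a time reversal identity for pipe dreams.
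\end{abstract}

\section{Introduction}

Schubert polynomials $\mathfrak S_w(x)$ and Grothendieck polynomials $\mathfrak G_w(x)$, both due to Lascoux and Sch\"utzenberger \cite{LS1,LS2}, represent Schubert classes in the cohomology and the $K$-theory of the flag variety. They are the cases $\beta=0$ and $\beta=-1$ of the polynomials $\mathfrak G^{(\beta)}_w(x)$ of Fomin and Kirillov \cite{FK}. Write
\[
\Upsilon_w(\beta)=\mathfrak G_w^{(\beta)}(1,\ldots,1)
\]
for the principal specialization. Then $\Upsilon_w(0)$ is the number of reduced pipe dreams of $w$, and $\Upsilon_w(1)$ is the number of all pipe dreams of $w$. This paper concerns the largest value of $\Upsilon_w(1)$ for $w\in S_n$. Equivalently, it concerns the most likely permutation produced by a uniformly random pipe dream.

\subsection{Background on maximal specializations}

Stanley \cite{Stanley} asked how fast $\max_{w\in S_n}\Upsilon_w(0)$ grows, and which permutations attain it. For integers $a<b$, let $\dec ab$ denote the decreasing word $b,b-1,\ldots,a+1$. A permutation is \emph{layered} if its one-line notation is a concatenation
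\[
\dec{0}{n_1}\,\dec{n_1}{n_2}\cdots\dec{n_{k-1}}{n}.
\]
An example is $1\,32\,7654$.

\begin{conjecture}[Merzon--Smirnov \cite{MS}]\label{conj:MS}
The maximum of $\Upsilon_w(0)$ over $S_n$ is attained at a layered permutation.
\end{conjecture}

Morales, Pak and Panova \cite{MPP1} solved Stanley's problems within the class of layered permutations. Anderson, Panova and Petrov \cite{APP} disproved Conjecture \ref{conj:MS} by computer, their first counterexample having $n=17$. The existence of the growth rate in Stanley's question is the subject of the recent preprint \cite{Ex}.

The corresponding questions for Grothendieck polynomials were first considered in \cite{MPP2,Dennin}. Set
\[
U_n=\max_{w\in S_n}\Upsilon_w(1),\qquad
V_n=\max\{\Upsilon_w(1)\colon w\in S_n\text{ is layered}\}.
\]
The numbers $\Upsilon_w(1)$ add up to $2^{\binom n2}$, so
\begin{equation}\label{eq:trivial}
\binom n2-\log_2 n!\ \le\ \log_2U_n\ \le\ \binom n2 .
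\end{equation}
Morales, Panova, Petrov and Yeliussizov \cite{MPPY} proved that $\log_2V_n$ is also asymptotic to $n^2/2$. Thus at $\beta=1$ layered permutations are optimal to leading order. The small cases computed by Dennin \cite{Dennin} suggest that they might be exactly optimal. This leaves the following form of the Stanley and Merzon--Smirnov problems.

\begin{problem}\label{prob}
Is $U_n=V_n$? How far are $\log_2U_n$ and $\log_2V_n$ below $\binom n2$?
\end{problem}

\subsection{Our results}

We answer the first question in the negative.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$, we have $U_n\ge 2^{n/10^6}\,V_n$. In particular, no layered permutation maximizes $\Upsilon_w(1)$ over $S_n$.
\end{theorem}

This is an immediate consequence of the next two theorems, which address the second question. Throughout the paper,
\[
\gamma=1+\sqrt2 .
\]

\begin{theorem}\label{thm:layered}
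We have $\log_2V_n=\binom n2-\gamma n+o(n)$.
\end{theorem}

\begin{theorem}\label{thm:all}
For all sufficiently large $n$,
\[
\binom n2-\bigl(\gamma-2\cdot10^{-6}\bigr)n\ \le\ \log_2U_n\ \le\ \binom n2-\frac29(n-1).
\]
The upper bound holds for every $n\ge1$.
\end{theorem}

Theorem \ref{thm:all} improves both sides of \eqref{eq:trivial}, and shows that $\binom n2-\log_2U_n$ has order exactly $n$. It does not determine the coefficient of $n$.

The lower bound comes from an explicit permutation, and the idea is as follows. A pipe dream of a layered permutation contains, between any two consecutive layers, a wall of tiles that are forced to be elbows. Suppose that the largest entries of the last layer cross such a wall and travel to the far end of the preceding layer. The rows in which they cross do not affect the final permutation, so one gains a binomial coefficient. However, for the best layered permutations the travellers run out of rows just as they reach the far end. We make room for them by moving the next wall towards them. A time reversal identity shows that this can be done at no exponential cost.

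The counterexamples in \cite{APP} also arise by moving a large entry across the boundary between two layers. The description of random pipe dreams by an exclusion process is taken from \cite{MPPY}. The critical ratio $1/\sqrt2$ between consecutive layers also appears there, by way of the Aztec diamond.

Section \ref{sec:pre} describes pipe dreams as a sorting process and relates them to last passage percolation. Theorems \ref{thm:layered} and \ref{thm:all} are proved in Section \ref{sec:proofs}. Section \ref{sec:rem} lists some remaining questions.

\section{Pipe dreams and last passage times}\label{sec:pre}

\subsection{Pipe dreams}

A \emph{cell} is a pair $(t,i)$ with $1\le t\le i\le n-1$. We call $t$ its \emph{row} and $i$ its \emph{level}, so level $i$ has exactly $i$ cells. In the usual staircase picture, this is the tile in row $t$ and column $i-t+1$. A \emph{pipe dream} assigns a bit $\xi(t,i)\in\{0,1\}$ to every cell, with $1$ standing for a cross.

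Read the rows in increasing order, and read each row in decreasing order of level. Start from the word $12\cdots n$. On reading $(t,i)$, swap the entries in positions $i$ and $i+1$ if $\xi(t,i)=1$ and the left entry is smaller than the right one. Otherwise do nothing. We call this \emph{the process}. Its final word $W(\xi)$ is the Demazure product of $\xi$.

\begin{theorem}[\cite{FK}; see also \cite{KM}]
For $w\in S_n$,
\[
\mathfrak G^{(\beta)}_w(x)=\sum_{\xi\colon W(\xi)=w}\beta^{|\xi|-\ell(w)}\prod_{(t,i)}x_t^{\xi(t,i)},
\]
where $|\xi|$ is the number of crosses and $\ell(w)$ is the number of inversions of $w$.
\end{theorem}

From now on the bits are independent and fair, and we put
\[
P_n(w)=\PP(W=w)=2^{-\binom n2}\,\Upsilon_w(1).
\]
The process can be started from any word of numbers. It can also be run on an interval of positions $(a,b]=\{a+1,\ldots,b\}$, by reading only the levels $a<i<b$. We shall use three evident facts.
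\begin{enumerate}
\item[(F1)] Two entries that are in decreasing order remain in that order.
\item[(F2)] The process commutes with applying a weakly increasing map to all entries. In particular, we may replace the entries up to a given threshold by $0$ and the others by $1$.
\item[(F3)] The entry in position $t$ does not change after row $t$.
\end{enumerate}

\subsection{Last passage percolation}

Let $\omega(x,y)$, for $x,y\ge1$, be independent \emph{geometric} variables, meaning that $\PP(\omega=k)=2^{-k-1}$ for $k\ge0$. They have mean $1$. Let $L(a,b)$ be the largest sum of these variables along a monotone lattice path from $(1,1)$ to $(a,b)$. Define
\[
g(a,b)=a+b+2\sqrt{2ab}.
\]
Note that $g(a,b)\le\gamma(a+b)$, with equality when $a=b$.

\begin{theorem}[Johansson {\cite[Theorem 1.1]{Joh}}]\label{thm:joh}
Fix $\alpha\ge1$ and $\theta>0$. There is $c>0$ such that, for all large $N$,
\begin{align*}
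\PP\bigl(L(\lfloor\alpha N\rfloor,N)\ge(g(\alpha,1)+\theta)N\bigr)&\le e^{-cN},\\
\PP\bigl(L(\lfloor\alpha N\rfloor,N)\le(g(\alpha,1)-\theta)N\bigr)&\le e^{-cN^2}.
\end{align*}
\end{theorem}

The first estimate is uniform in the direction. Precisely, for each $\theta>0$ there is $c>0$ such that, for large $n$,
\begin{equation}\label{eq:uniform}
\PP\bigl(L(a,b)\ge g(a,b)+\theta n\bigr)\le e^{-cn}\qquad\text{for all }1\le a,b\le n.
\end{equation}
To see this, round $a$ and $b$ up to multiples of $\lceil n/K\rceil$, where $K$ is a large constant. This can only increase $L$, changes $g$ by less than $\theta n/2$, and leaves finitely many directions. The law of $L(a,b)$ is symmetric in $a$ and $b$, so Theorem \ref{thm:joh} applies to each of them.

We next recall the standard link between exclusion processes and last passage times, which goes back to Rost \cite{Rost}. Run the process on $(m,m+a+b]$, starting from the binary word $0^b1^a$. Number the ones from left to right and the zeros from right to left. The $x$-th one can pass the $y$-th zero only at level
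\[
\lambda(x,y)=m+b+x-y.
\]
Extend $\xi$ to all rows $t\ge1$ by further independent bits. Put $T(0,y)=T(x,0)=0$ and
\begin{equation}\label{eq:rec}
T(x,y)=\min\bigl\{t\ge\max(T(x-1,y)+1,\ T(x,y-1))\colon\ \xi(t,\lambda(x,y))=1\bigr\}.
\end{equation}

\begin{lemma}\label{lem:lpp}
\begin{enumerate}
\item[(i)] For any values of the bits, the process ends in $1^a0^b$ if and only if $T(a,b)\le m+a$. In that case its last swap occurs in row $T(a,b)$.
\item[(ii)] For fair bits, $T(a,b)$ has the same law as $a+L(a,b)$.
\item[(iii)] Let $1\le j\le a$ and $\tau\ge0$. Define $T'$ by \eqref{eq:rec}, with the extra restriction $t>\tau$ whenever $x>a-j$. For fair bits,
\[
T'(a,b)\le\max(a+L,\ \tau+j+L'),
\]
where $L$ and $L'$ have the laws of $L(a,b)$ and $L(j,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(x,y)$ becomes adjacent once the pairs $(x,y-1)$ and $(x-1,y)$ have swapped. The first of these swaps occurs at level $\lambda(x,y)+1$, which is read before level $\lambda(x,y)$ in each row. The second occurs at level $\lambda(x,y)-1$, which is read after it. By induction, all pairs swap if and only if $T(x,y)\le\lambda(x,y)$ for all $x,y$, and then $(x,y)$ swaps in row $T(x,y)$. Since $T(x,y)\le T(a,b)-(a-x)$ and $\lambda(x,y)\ge m+x$, these inequalities all follow from the one for $(a,b)$. This proves (i).

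Now reveal the values $T(x,y)$ in increasing order of $x+y$. Let $\omega(x,y)$ be the difference between $T(x,y)$ and its lower bound in \eqref{eq:rec}. Earlier pairs on the same level have inspected only rows up to $T(x-1,y-1)$, which is less than this lower bound. Hence the $\omega(x,y)$ are independent and geometric. By \eqref{eq:rec}, $T(x,y)-x$ satisfies the recursion that defines $L(x,y)$, and (ii) follows.

The same argument applies to $T'$. The only change is that a path may also start at a point $(x,y)$ with $x>a-j$, with initial value $\tau+1-x\le\tau-(a-j)$. Such a path stays in a $j\times b$ rectangle, which gives (iii).
\end{proof}

\section{Proofs of Theorems \ref{thm:layered} and \ref{thm:all}}\label{sec:proofs}

\subsection{Layered permutations}

Let $G(m,k)$ be the probability that the process on $(m,m+k]$, started from an increasing word, ends in a decreasing word.

\begin{lemma}\label{lem:block}
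For $u\in S_m$ and $k\ge1$,
\begin{equation}\label{eq:prod}
P_{m+k}\bigl(u\,\dec{m}{m+k}\bigr)=P_m(u)\,2^{-m}\,G(m,k),
\end{equation}
where $P_0=1$. Moreover, for each $\theta>0$ there is $c>0$ such that, for all large $k$,
\begin{align*}
G(m,k)&\ge1-e^{-ck}&&\text{if }m\ge(\gamma+\theta)k,\\
G(m,k)&\le e^{-ck^2}&&\text{if }m\le(\gamma-\theta)k.
\end{align*}
\end{lemma}

\begin{proof}
The first cross read at level $m$ moves an entry larger than $m$ into the first $m$ positions, and the number of such entries there never decreases. So $W$ preserves $\{1,\ldots,m\}$ if and only if all $m$ bits at level $m$ vanish. In that case the two sides of this level evolve independently, which gives \eqref{eq:prod}.

The block ends in decreasing order if and only if, for each $1\le b<k$, its $b$ smallest entries end in its last $b$ positions. By (F2) and Lemma \ref{lem:lpp}, the event for a given $b$ has probability $\PP(L(k-b,b)\le m)$. The first estimate follows from \eqref{eq:uniform} and a union bound. For the second, take $b=\lfloor k/2\rfloor$, note that $L(k-b,b)\ge L(b,b)$, and apply Theorem \ref{thm:joh} with $\alpha=1$.
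\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:layered}]
Fix $0<\theta<1$. By Lemma \ref{lem:block}, there is $k_0$ such that
\begin{equation}\label{eq:perblock}
2^{-m}G(m,k)\le2^{-(\gamma-\theta)k}
\end{equation}
whenever $k\ge k_0$. Inequality \eqref{eq:perblock} also holds when $k<k_0$ and $m\ge\gamma k_0$. In a layered permutation, the layers covered by neither case have total size at most $(\gamma+1)k_0$. Iterating \eqref{eq:prod} therefore gives $P_n(w)\le2^{-(\gamma-\theta)n+O(1)}$ for every layered $w$.

Conversely, fix $1/\sqrt2<r<1$, so that $r/(1-r)>\gamma$. Put $n_0=n$ and $n_{i+1}=\lceil rn_i\rceil$, and stop once $n_i$ is below a large constant. Use these $O(\log n)$ numbers as the boundaries of the layers. By Lemma \ref{lem:block}, every layer except the leftmost has $G\ge1/2$. The leftmost layer has bounded size. Since $\sum_{i\ge1}n_i\le rn/(1-r)+O(\log n)$, we get
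\[
P_n(w)\ge2^{-rn/(1-r)-O(\log n)}.
\]
Now let $\theta\to0$ and $r\to1/\sqrt2$.
\end{proof}

\subsection{Time reversal and the upper bound}

Consider the process on binary words of length $N$, and read only the rows $t>s$, where $0\le s<N$. A \emph{history} is the sequence of words obtained as the cells are read one at a time.

The \emph{backward process} reads the same cells in the opposite order. On reading $(t,i)$, if positions $i,i+1$ hold $1,0$, it swaps them with probability $1/2$. Otherwise it does nothing. For a history $H$, let $\PP(H)$ be its probability given its first word. Let $\QQ(H)$ be the probability that the backward process, started from the last word of $H$, retraces $H$.

Comparing an exclusion process with its time reversal is a familiar device in large deviation theory; see for example \cite{Var}. Here it takes an exact form.

\begin{lemma}\label{lem:rev}
Let $H$ be a history whose last word $\eta$ has $\eta(N)=1$. Let $z$ be the number of zeros of $\eta$ in the positions $(s,N]$. Then $\PP(H)=2^{-z}\,\QQ(H)$.
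\end{lemma}

\begin{proof}
We have $\PP(H)=2^{-A}$ and $\QQ(H)=2^{-D}$. Here $A$ counts the cells whose two positions hold $0,1$ just before the cell is read, and $D$ counts the cells whose two positions hold $1,0$ just after it is read. Checking the cases
\[
00\to00,\quad 11\to11,\quad 01\to01,\quad 01\to10,\quad 10\to10
\]
shows that each cell contributes to $A-D$ its right entry after reading minus its left entry before reading.

Let $\zeta$ and $\zeta'$ be the words before and after row $t$. The cell $(t,i)$ then contributes $\zeta'(i+1)-\zeta(i)$. The two words have the same sum over the positions $t,\ldots,N$, so row $t$ contributes $\zeta(N)-\zeta'(t)$ in total. A zero in position $N$ never moves, so $\zeta(N)=1$. Also $\zeta'(t)=\eta(t)$ by (F3). Summing over $s<t<N$ gives $A-D=z$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:all}]
Let $w\in S_n$ and $q=w(n)-1$. Replace the entries at most $q$ by $0$ and the others by $1$. Apply Lemma \ref{lem:rev} with $s=0$, and sum over the histories that end in the image of $w$. Their $\QQ$-probabilities add up to at most $1$, so
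\[
P_n(w)\le2^{-q}.
\]
This suffices when $q\ge2(n-1)/9$.

Otherwise, replace the entries at most $q+1$ by $0$ and the others by $1$. If $W=w$, the rightmost zero moves from position $q+1$ to position $n$. It moves at most one step in each row, and only if the bit at its current level in that row is $1$. So its number of steps is stochastically dominated by a binomial variable $X$ with parameters $n-1$ and $1/2$. Writing $\mathsf h$ for the binary entropy, we obtain
\[
P_n(w)\le\PP(X\ge n-1-q)=\PP(X\le q)\le2^{-(1-\mathsf h(2/9))(n-1)}\le2^{-2(n-1)/9},
\]
because $\mathsf h(2/9)<0.77<7/9$.
\end{proof}

\subsection{The construction}

Let $n$ be large. Put $\varepsilon=10^{-6}$ and $r=1/\sqrt2+\varepsilon$, and define
\begin{gather*}
m_i=\lfloor r^in\rfloor\quad(i=1,2,3),\qquad j=\lfloor\varepsilon n\rfloor,\qquad d=\lfloor n/200\rfloor,\\
k_1=n-m_1,\qquad k_2=m_1-m_2,\qquad k_3=m_2-m_3,\\
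t_1=\lfloor0.295n\rfloor,\qquad t_2=t_1+d,\qquad t_3=m_2-10d,\qquad t_4=m_2-2d.
\end{gather*}
To four decimal places, the ratios of these numbers to $n$ tend to the following values.
\[
\begin{array}{ccc|ccc|cccc}
m_1&m_2&m_3&k_1&k_2&k_3&t_1&t_2&t_3&t_4\\ \hline
.7071&.5000&.3536&.2929&.2071&.1464&.2950&.3000&.4500&.4900
\end{array}
\]
Using $1+\gamma=\sqrt2\gamma$, one finds that
\begin{equation}\label{eq:margins}
\frac{m_1-\gamma k_1}n\to\sqrt2\gamma\varepsilon,\qquad
\frac{m_2-\gamma(k_2+j)}n\to\sqrt2\gamma\varepsilon^2,\qquad
\frac{m_3-\gamma k_3}n\to\sqrt2\gamma\varepsilon r^2 .
\end{equation}
All three limits are positive.

We single out three decreasing words:
\[
A=\dec{n-j}{n},\qquad B=\dec{m_1-d}{m_1},\qquad C=\dec{m_3}{m_3+2d}.
\]
Let $u\in S_{m_3}$ be a layered permutation with $\Upsilon_u(1)=V_{m_3}$, and set
\begin{equation}\label{eq:w}
w=u\ \ \dec{m_3+2d}{m_2}\ \ B\ \ C\ \ A\ \ \dec{m_2}{m_1-d}\ \ \dec{m_1}{n-j}.
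\end{equation}
The factor $BC$ occupies the positions $(m_2-2d,m_2+d]$, and the last factor occupies $(m_1+j,n]$. Thus $w$ is obtained from the layered permutation $u\,\dec{m_3}{m_2}\dec{m_2}{m_1}\dec{m_1}{n}$ by moving $A$ and $B$ to the left.

\begin{proposition}\label{prop:w}
The permutation \eqref{eq:w} satisfies
\[
P_n(w)\ge(1-o(1))\binom dj\,2^{-m_1-m_2-m_3-j}\,P_{m_3}(u).
\]
\end{proposition}

The binomial coefficient will come from the choice of rows in which the entries of $A$ leave their layer. We first show that moving $B$ past $C$ costs no more than keeping a wall at level $m_2$.

Run the process on binary words of length $m_2+d+1$, reading only the rows $t>t_3$, and start from $0^{m_2}1^{d+1}$. Let $K$ be the event that
\begin{itemize}
\item the final word is $0^{m_2-2d}\,1^d\,0^{2d}\,1$, and
\item position $m_2+d$ holds $0$ at the end of row $t_4$.
\end{itemize}
On $K$, no swap occurs at level $m_2-2d$ or at level $m_2+d$. Until a swap occurs at level $m_2-2d$, all cells of smaller level see two zeros. Hence $K$ depends only on the cells $(t,i)$ with $t>t_3$ and $m_2-2d\le i\le m_2+d$.

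\begin{lemma}\label{lem:K}
We have $\PP(K)=(1-o(1))\,2^{-(m_2-t_3)}$.
\end{lemma}

\begin{proof}
The final word ends in $1$, and it has $m_2-t_3$ zeros to the right of position $t_3$. By Lemma \ref{lem:rev}, it suffices to show that the backward process, started from this word, traces a history belonging to $K$ with probability $1-o(1)$.

In the backward process, the block of $d$ ones moves right through the block of $2d$ zeros. The word $0^{m_2}1^{d+1}$ is reached when all these pairs have swapped, and nothing happens afterwards. Number these ones from right to left and these zeros from left to right. The pair $(x,y)$ swaps at level $m_2-d-x+y$. The first swap is at level $m_2-d$, so nothing happens in the rows $t>m_2-d$.

Count rows backwards by $t^*=m_2-d+1-t$. The swap times $T^*(x,y)$ obey the recursion \eqref{eq:rec}, with the present levels and fresh fair bits. All cells inspected lie in the staircase, because $t^*\ge x$ implies $t\le m_2-d-x+y$. As in Lemma \ref{lem:lpp}(ii), we have $T^*(x,y)=x+L(x,y)$.

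All swaps take place in rows $t>t_3$ if $T^*(d,2d)\le9d$, that is, if $L(d,2d)\le8d$. Since $g(d,2d)=7d$, this has probability $1-o(1)$. Position $m_2+d$ changes only when the pair $(1,2d)$ swaps, which happens in row $t=m_2-d-L(1,2d)$. This row is at most $t_4$ with probability $1-o(1)$, because $L(1,2d)$ is a sum of $2d$ geometric variables.
\end{proof}

A \emph{schedule} is a set $\tau=\{\tau_1<\cdots<\tau_j\}\subseteq(t_1,t_2]$. There are $\binom dj$ schedules. Put
\[
h_\tau(t)=m_1+|\{i\colon\tau_i<t\}|.
\]
Let $F_\tau$ be the intersection of the following five events.
\begin{enumerate}
\item[(1)] The process on $(0,m_3]$, started from the identity, ends in $u$.
\item[(2)] All bits at level $m_3$ vanish.
\item[(3)] The bits at level $m_2$ vanish in the rows $t\le t_3$.
\item[(4)] The event $K$ holds.
\item[(5)] For $1\le t\le m_1+j$, the bit $\xi(t,h_\tau(t))$ equals $1$ if $t\in\tau$, and $0$ otherwise.
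\end{enumerate}
These events depend on disjoint sets of cells, and we call all of these cells \emph{reserved}. By Lemma \ref{lem:K},
\begin{equation}\label{eq:F}
\PP(F_\tau)=(1-o(1))\,2^{-m_1-m_2-m_3-j}\,P_{m_3}(u),
\end{equation}
uniformly in $\tau$. The events $F_\tau$ are pairwise disjoint. Indeed, in the first row that belongs to just one of two schedules, condition (5) prescribes different bits for the same cell.

\subsection{Proof of the lower bound}

Fix a schedule $\tau$. We shall prove that $W=w$ with conditional probability $1-o(1)$ given $F_\tau$. To this end, take an unconditioned pipe dream $\xi$ and use it to drive three auxiliary processes.
\begin{itemize}
\item $\pi_1$ runs on $(m_1,n]$, starting from $m_1+1,\ldots,n$.
\item $\pi_2$ runs on $(m_2,m_1+j]$, starting from $m_2+1,\ldots,m_1$ followed by $A$. For $1\le i\le j$, the bits at level $m_1+i-1$ are replaced by $0$ in the rows $t<\tau_i$, and by $1$ in row $\tau_i$.
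\item $\pi_3$ runs on $(m_3,m_2]$, starting from $m_3+1,\ldots,m_2$.
\end{itemize}

\begin{lemma}\label{lem:good}
With probability $1-o(1)$, uniformly in $\tau$, all of the following hold.
\begin{enumerate}
\item[(a)] The process $\pi_1$ ends in a decreasing word, and after row $t_1$ its word begins with $A$.
\item[(b)] The process $\pi_3$ ends in a decreasing word, and after row $t_3$ its word ends with $C$.
\item[(c)] In $\pi_2$, every entry of $A$ stays to the right of position $m_2+d+1$ until the end of row $t_4$.
\item[(d)] After row $t_3$, the word of $\pi_2$ begins with $B$.
\item[(e)] The final word of $\pi_2$ ends with $\dec{m_2}{m_1-d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Below we impose $O(n)$ inequalities. Each holds with probability at least $1-e^{-cn}$, by \eqref{eq:uniform} or by a Chernoff bound, where $c>0$ does not depend on $\tau$. A union bound then completes the proof.

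(a) The process ends in a decreasing word by Lemma \ref{lem:block} and \eqref{eq:margins}. For $1\le a\le j$, replace the $a$ largest entries by $1$ and the others by $0$. By Lemma \ref{lem:lpp}, the ones reach the first $a$ positions in row $a+L(a,k_1-a)$. This is at most $t_1$, since
\[
a+g(a,k_1-a)\le k_1+j+2\sqrt{2jk_1}<0.2945n.
\]
As this holds for every $a\le j$, the word begins with $A$ after row $t_1$.

(b) Argue in the same way with the $b$ smallest entries, for $1\le b\le2d$. With $a=k_3-b$, we have
\[
a+g(a,b)\le2k_3+4\sqrt{dk_3}<0.41n,
\]
whereas $t_3>0.44n$.

(c) The entry $n$ is always the leftmost entry of $A$, by (F1). It crosses level $m_1$ in row $\tau_1>t_1$. To reach position $m_2+d+1$, it must then cross the levels $m_1-1,\ldots,m_2+d+1$. The numbers of rows it waits at these levels are $k_2-d-1$ independent geometric variables. So it does not arrive before row $0.496n$, and $t_4<0.491n$.

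(d) For $1\le a\le d$, replace the entries larger than $m_1-a$ by $1$ and the others by $0$. The motion of the $a$ leftmost ones does not depend on the remaining ones. It uses only levels less than $m_1$, where no bit has been replaced. By Lemma \ref{lem:lpp}, these ones occupy the first $a$ positions after row $t_3$, since
\[
a+g(a,k_2-a)\le k_2+d+2\sqrt{2dk_2}<0.31n.
\]
By (c), no entry of $A$ is in those positions. So they hold the entries $m_1-a+1,\ldots,m_1$ in some order. As this is true for every $a\le d$, we obtain (d).

(e) For $1\le b\le k_2-d$, replace the $b$ smallest entries by $0$ and the others by $1$. The number of ones is $a=k_2-b+j$. Define $T$ by \eqref{eq:rec} from the modified bits. Define $T'$ from the original bits as in Lemma \ref{lem:lpp}(iii), with the restriction $t>t_2$ for the last $j$ ones.

Every bit inspected by $T'$ has level less than $m_1$ or row greater than $t_2$, so it has not been modified. Induction on $x+y$ therefore gives $T(x,y)\le T'(x,y)$. By Lemma \ref{lem:lpp}(i) and (iii), the zeros end in the last $b$ positions provided that
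\[
a+L\le m_2+a\qquad\text{and}\qquad t_2+j+L'\le m_2+a,
\]
where $L$ and $L'$ have the laws of $L(a,b)$ and $L(j,b)$. The first inequality holds by \eqref{eq:margins}, since $g(a,b)\le\gamma(k_2+j)$. The second says that $t_2+b+L'\le m_1$. It holds because $m_1>0.707n$, while
\[
t_2+b+g(j,b)\le t_2+2(k_2-d)+j+2\sqrt{2jk_2}<0.706n.
\]
Since the conclusion is true for every $b\le k_2-d$, we obtain (e).
\end{proof}

\begin{lemma}\label{lem:det}
Suppose that $\xi$ satisfies {\rm(a)--(e)}. Let $\xi'$ be a pipe dream in $F_\tau$ that agrees with $\xi$ outside the reserved cells. Then $W(\xi')=w$.
\end{lemma}

\begin{proof}
We follow the process driven by $\xi'$. By (1) and (2), its first $m_3$ positions end in $u$.

\medskip\noindent\textbf{Step 1: the rows $t\le t_3$.}
By (2) and (3), the positions $(m_3,m_2]$ follow $\pi_3$ in these rows. Up to row $t_1$, the bits at level $m_1$ vanish by (5). So until then the positions $(m_1,n]$ follow $\pi_1$, and the positions $(m_2,m_1]$ follow $\pi_2$. By (a), the whole word on $(m_2,m_1+j]$ agrees with that of $\pi_2$ after row $t_1$.

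From then on, the $i$-th entry of $A$ stays in position $m_1+i$ until the cell $(\tau_i,m_1+i-1)$ is read. Indeed, in the rows $t_1<t\le\tau_i$, the cells of level $m_1+i$ see a decreasing pair and do nothing. In the subsequent rows, level $m_1+i$ is governed by (5), through row $\tau_{i+1}$ if $i<j$, and through its last row if $i=j$. This is exactly the effect of the modified bits in $\pi_2$. Consequently the positions $(m_2,m_1+j]$ follow $\pi_2$ through row $t_3$.

We also see that no swap occurs at level $m_1+j$ after row $t_1$. The same is true in $\pi_1$, by (a). Hence the positions $(m_1+j,n]$ follow $\pi_1$ to the end, and they finally hold $\dec{m_1}{n-j}$.

\medskip\noindent\textbf{Step 2: the middle interval in the rows $t>t_3$.}
By (b) and (d), the interval $I=(m_2-2d,m_2+d]$ holds $CB$ after row $t_3$. Color the entries of $C$ by $0$ and those of $B$ by $1$. We claim that no further swap occurs at the boundary levels $m_2-2d$ and $m_2+d$, and that the colors in $I$ follow the binary history in the definition of $K$. We prove this by induction over the cells.

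Inside $I$, two entries of the same color are in decreasing order and do not swap. Entries of different colors swap exactly as in the binary history.

Consider a cell of level $m_2-2d$. Its left entry lies in $(m_3+2d,m_2]$. If its right entry belongs to $C$, the pair is decreasing. If its right entry belongs to $B$, the binary history has $0,1$ here and does not swap them, so the bit is $0$.

Consider a cell of level $m_2+d$. If its left entry belongs to $C$, the binary history again has $0,1$ here, so the bit is $0$. If its left entry belongs to $B$, then the row is at most $t_4$, by the definition of $K$. By (c) and (d), the process $\pi_2$ makes no swap at level $m_2+d$ in the rows $t_3<t\le t_4$. So the positions $(m_2+d,m_1+j]$ have followed $\pi_2$ so far. By (c), the right entry lies in $(m_2,m_1-d]$, and the pair is decreasing.

This proves the claim. By $K$ and (F1), the interval $I$ finally holds $BC$.

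\medskip\noindent\textbf{Step 3: the remaining positions.}
By (b), the process $\pi_3$ also makes no swap at level $m_2-2d$ after row $t_3$. Hence the positions $(m_3,m_2-2d]$ follow $\pi_3$ to the end, and they finally hold $\dec{m_3+2d}{m_2}$.

Lastly, replace all entries larger than $m_1-d$ by a single largest symbol. By (d), the first $d$ positions of $\pi_2$ hold this symbol from the end of row $t_3$ onwards, so level $m_2+d$ has no further effect on the image of $\pi_2$. By (F2), the images of our process and of $\pi_2$ therefore agree on $(m_2+d,m_1+j]$ to the end. By (e), the last $k_2-d$ of these positions finally hold $\dec{m_2}{m_1-d}$. The first $j$ of them hold the entries of $A$, which are in decreasing order by (F1). Comparing with \eqref{eq:w} gives $W(\xi')=w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:w}]
The event $F_\tau$ depends only on the reserved cells. We may therefore sample a pipe dream $\xi'$ conditioned on $F_\tau$ by sampling an unconditioned $\xi$, and then independently resampling its reserved cells subject to $F_\tau$. Lemmas \ref{lem:good} and \ref{lem:det} give
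\[
\PP(W=w\mid F_\tau)=1-o(1),
\]
uniformly in $\tau$. Now sum over the $\binom dj$ disjoint events $F_\tau$ and use \eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:all}]
By Theorem \ref{thm:layered}, we have $P_{m_3}(u)=2^{-\gamma m_3+o(n)}$. Since $d/j\to5000$, we have $\binom dj\ge(d/j)^j\ge2^{12j}$ for large $n$. Put
\[
f(x)=x+x^2+(1+\gamma)x^3.
\]
Then $f(1/\sqrt2)=\gamma$, and $f'<8$ on $[1/\sqrt2,r]$. Thus
\[
m_1+m_2+(1+\gamma)m_3\le f(r)\,n\le(\gamma+8\varepsilon)n.
\]
Proposition \ref{prop:w} now yields
\[
\log_2P_n(w)\ge(12\varepsilon-\varepsilon-\gamma-8\varepsilon)n-o(n)=-(\gamma-3\varepsilon)n-o(n).
\]
For large $n$, this is at least $-(\gamma-2\cdot10^{-6})n$.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

The parameters in our construction were chosen to make the inequalities easy to check, and only two walls were altered. We do not expect either constant in Theorem \ref{thm:all} to be sharp.

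\begin{problem}
Does $\frac1n\bigl(\binom n2-\log_2U_n\bigr)$ converge? If so, find the limit and describe the maximizers.
\end{problem}

Our argument is asymptotic and gives no practical threshold for Theorem \ref{thm:main}. For Schubert polynomials, a non-layered permutation already beats all layered ones at $n=17$ \cite{APP}.

\begin{problem}
Find the smallest $n$ for which $U_n>V_n$.
\end{problem}

\end{document}
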